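# Exponentially accurate eigenvalue expansions for the magnetic Neumann Laplacian without genericity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournais and Helffer expanded the low eigenvalues of the planar magnetic Neumann Laplacian modulo $O(h^\infty)$ when the boundary curvature has a non-degenerate maximum. We obtain complete expansions for maxima of any finite order. For analytic boundaries, in particular for every simply connected analytic domain other than a disc, we prove a sharp Gevrey bound on the coefficients and show that the truncated series gives the eigenvalue up to $O(e^{-c/h^{1/4}})$. The exponent $1/4$ is optimal. We also find the third term of the asymptotics for every $C^{1,1}$ domain, and give an inverse spectral application.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be bounded and connected, and let $A=\frac12(-x_2,x_1)$. Let $\mu_1(h)\le\mu_2(h)\le\cdots$ be the eigenvalues of the operator $\mathcal H_h$ defined by
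$$Q_h(u)=\int_\Omega|(-ih\nabla-A)u|^2\,dx,\qquad u\in H^1(\Omega).$$
Write $\kappa(s)$ for the boundary curvature as a function of arc length, and $k$ for its maximum. Throughout, $n$ is fixed and $h\to0$.

The lowest Neumann eigenvalue of $-\partial_\tau^2+(\tau+\xi)^2$ on $\mathbb R_+$ attains its minimum $\Theta_0<1$ at a unique point $\xi_0$. Let $u_0$ be the corresponding positive normalized eigenfunction, and set
$$C_1=u_0(0)^2/3,\qquad \omega=3C_1\sqrt{\Theta_0}.$$

### Previous results

For smooth domains, Helffer and Morame [HM] proved $\mu_1=\Theta_0h-C_1kh^{3/2}+o(h^{3/2})$.

Fournais and Helffer [FH1, Theorem 1.1] expanded each $\mu_n$ in powers of $h^{1/8}$, modulo $O(h^\infty)$, when $\kappa$ has a unique non-degenerate maximum. They treated finitely many non-degenerate maxima, and the disc, in [FH2]. They expected an analogous expansion for degenerate maxima of finite order, but left it open [FH1, Remark 1.4].

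Still for non-degenerate maxima, Bonnaillie-Noël, Hérau and Raymond constructed WKB expansions in powers of $h^{1/4}$ [BHR1]. They also computed the exponentially small difference $\mu_2-\mu_1$ for two symmetric maxima [BHR2]. That formula does not give the individual eigenvalues to exponential accuracy.

For general smooth simply connected domains, Fahs, Le Treust, Raymond and Vũ Ngọc [FLRV] described the spectrum by an operator on the boundary, modulo $O(h^2)$.

To my knowledge these are the best available results.

### New results

Suppose that $\partial\Omega$ is smooth and that

**(F)** $k-\kappa$ vanishes to finite order at each of its zeros.

There are then finitely many zeros. Let $2J$ be their largest order, and let $s_1,\dots,s_\ell$ be the zeros of that order:
$$k-\kappa(s_i+s)=c_is^{2J}+O(s^{2J+1}),\qquad c_i>0.$$
Put $m=J+1$. Let $e_1\le e_2\le\cdots$ be the eigenvalues of
$$\bigoplus_{i=1}^\ell\bigl(-\omega\partial_\sigma^2+C_1c_i\sigma^{2J}\bigr)\quad\text{on }L^2(\mathbb R)^\ell .$$

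**Theorem 1.** *Assume (F). For each $n$ there are real numbers $a_{n,j}$, with $a_{n,0}=e_n$, such that the sums*
$$\Sigma_n^N(h)=\Theta_0h-C_1kh^{3/2}+h^{2-\frac1{2m}}\sum_{j=0}^{N-1}a_{n,j}\,h^{\frac j{2m}}$$
*have the following properties.*

*(i) For every $N\ge1$, $\ \mu_n(h)=\Sigma_n^N(h)+O\bigl(h^{2+\frac{N-1}{2m}}\bigr)$.*

*(ii) If $\partial\Omega$ is analytic near $s_1,\dots,s_\ell$, then*
$$|a_{n,j}|\le C^{j+1}(j!)^{2/m}.$$
*Moreover, for every sufficiently small $c>0$ there is $c'>0$ such that*
$$\mu_n(h)=\Sigma_n^{\lfloor ch^{-1/4}\rfloor}(h)+O\bigl(e^{-c'h^{-1/4}}\bigr).$$

Both parts apply to every simply connected analytic domain other than a disc. Part (i) settles the question left in [FH1]. The term $a_{n,0}$ could be extracted from [FLRV], but all later terms lie within the error of that paper. Part (ii) is new even for a unique non-degenerate maximum.

**Theorem 2 (sharpness).**

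*(a) For all $J,n\ge1$ there is a strictly convex analytic domain with a unique curvature maximum, of order $2J$, for which $|a_{n,j}|\ge c^j(j!)^{2/m}$ for some $c>0$ and all $j\ge1$.*

*(b) For a non-circular ellipse, $\mu_1$ and $\mu_2$ have the same series, but $\mu_2-\mu_1\ge e^{-Ch^{-1/4}}$ along a sequence $h\to0$. Hence no method of summing the series can improve the exponent $1/4$ in general.*

Part (b) is a direct consequence of [BHR2].

The next result needs no assumption on the maxima. Orient $\partial\Omega$ with $\Omega$ on the left. On each boundary component, let $\Phi$ be the mean of the tangential component of $A$, and put
$$\mathsf D=-i\partial_s-\Phi h^{-1}-\xi_0h^{-1/2}.$$
The universal constants $C_2,C_3$ are defined in (2.2).

**Theorem 3.** *Let $\partial\Omega$ be $C^{1,1}$ and $k=\operatorname{ess\,sup}\kappa$. Let $E_n(h)$ be the $n$-th eigenvalue of*
$$T_h=\omega(\mathsf D-C_3k)^2+C_1h^{-1/2}(k-\kappa)\quad\text{on }L^2(\partial\Omega).$$
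*Then*
$$\mu_n=\Theta_0h-C_1kh^{3/2}+h^2\bigl(C_2k^2+E_n\bigr)+O\bigl(h^{9/4}(1+E_n)\bigr).\tag{1.1}$$
*Let $U\subset\partial\Omega$ be the largest open set on which $\kappa=k$ a.e. If $U$ contains no whole boundary component, then $E_n(h)\to\omega\lambda_n^{\rm Dir}(U)$. Here $\lambda_n^{\rm Dir}(U)$ is the $n$-th Dirichlet eigenvalue of $-\partial_s^2$ on $U$, taken to be $+\infty$ if $U=\emptyset$.*

If $\kappa$ is smooth and has a degenerate global maximum, possibly of infinite order, then scaling gives $E_n=O(h^{-1/6})$. The error in (1.1) is then $O(h^{25/12})=o(h^2)$. For a stadium with semicircles of radius one, both $\mu_{2j-1}$ and $\mu_{2j}$ equal
$$\Theta_0h-C_1h^{3/2}+(C_2+\omega j^2)h^2+o(h^2).$$

**Corollary 4.** *Let $\Omega,\Omega'$ be simply connected analytic domains, each with a unique point of maximal curvature. Suppose $\kappa''\kappa'''\ne0$ at that point of $\partial\Omega$. If $\mu_n(h;\Omega)-\mu_n(h;\Omega')=O(h^\infty)$ for $n=1,2$, then $\Omega$ and $\Omega'$ are congruent.*

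**Origin of the methods.** Splitting off $u_0$ is a form of the Grushin reduction used in [FH1]. Optimal truncation was applied to non-degenerate electric wells by Toloza [T], and degenerate electric wells were studied by Martinez and Rouleux [MR]. Theorem 3 has a non-magnetic Robin analogue in [PP]. Section 5 uses a scale of norms as in the Ovsyannikov method. Corollary 4 adapts an argument for one-dimensional Schrödinger operators [CG, He].

The main new step is the exact reformulation (4.3). In it, each power of $h^{1/(4m)}$ costs only a power $1/m$ of the loss in the scale of norms, which gives the sharp Gevrey order.

## 2. Preliminaries

Put $\hbar=h^{1/2}$ and $\lambda_*=\Theta_0-C_1k\hbar$. On the half-line set
$$y=\tau+\xi_0,\qquad \rho=\tau y-\tau^2/2,\qquad P=-\partial_\tau^2+y^2-\Theta_0,$$
with the Neumann condition for $P$. Let $R$ be the inverse of $P$ on $u_0^\perp$, extended by $Ru_0=0$. Write $\Pi v=\int_0^\infty vu_0\,d\tau$ and $\Pi^\perp v=v-u_0\Pi v$.

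We use the following facts from [FH1, Appendix A].

- The function $u_0$ is Schwartz, and $R$ is continuous on $\mathcal S(\overline{\mathbb R_+})$.
- For each $p_0>0$, the forms $q_p(v)=\|v'\|^2+\|(y+p)v\|^2-\Theta_0\|v\|^2$ satisfy $q_p(v)\ge c\|v\|^2$ uniformly for $|p|\ge p_0$.
- One has
$$\int yu_0^2=0,\qquad\int y^3u_0^2=\frac{C_1}2,\qquad 1-4\langle R(yu_0),yu_0\rangle=\omega.\tag{2.1}$$

Define
$$L=\partial_\tau\tau\partial_\tau+\xi_0\tau y+\Theta_0\tau+C_1,\qquad g_1=2yu_0,\qquad g_2=Lu_0.$$
Since $Pu_0=0$, we have $g_2=u_0'+(y^3-\xi_0^2y+C_1)u_0$. As $\int u_0'u_0=-3C_1/2$, (2.1) gives $g_1,g_2\perp u_0$.

For real $\eta$ put
$$G_\eta=\eta g_1+kg_2,\qquad \Gamma(\eta)=\|(\eta+k\rho)u_0\|^2-C_1k^2\langle\tau u_0,u_0\rangle .$$
The expression $\Gamma(\eta)-\langle RG_\eta,G_\eta\rangle$ is a real quadratic form in $(\eta,k)$ whose $\eta^2$ coefficient is $\omega$. We define $C_2,C_3$ by
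$$\gamma_0(\eta):=\Gamma(\eta)-\langle RG_\eta,G_\eta\rangle=\omega(\eta-C_3k)^2+C_2k^2.\tag{2.2}$$

Near the boundary write $x=M(s)+t\,\mathsf n(s)$, with $\mathsf n$ the inward normal. For a $C^{1,1}$ boundary these coordinates are bi-Lipschitz, with Jacobian $1-t\kappa$. Direct calculation gives
$$A\cdot dx=\bigl(\tfrac12M\wedge M'-t+\tfrac12\kappa t^2\bigr)ds+d\bigl(\tfrac t2M\wedge\mathsf n\bigr).$$
A Lipschitz change of gauge therefore reduces $A$ to $(\Phi-t+\kappa t^2/2)\,ds$.

Set $t=\hbar\tau$, $Y=\hbar\mathsf D+y$ and $a=1-\hbar\kappa\tau$. A function $u$ supported near the boundary then corresponds to a function $\psi(s,\tau)$ with
$$\|u\|^2=\int a|\psi|^2,\qquad Q_h(u)-h\lambda_*\|u\|^2=hF(\psi),$$
where
$$F(\psi)=\int\Bigl(a|\partial_\tau\psi|^2+a^{-1}\bigl|(Y-\tfrac12\hbar\kappa\tau^2)\psi\bigr|^2-\lambda_*a|\psi|^2\Bigr)ds\,d\tau.\tag{2.3}$$

## 3. Proof of Theorem 3

In this section only, replace $\tau$ by $\hat\tau=\min(\tau,\hbar^{-1/4})$ in $a$ and in the term $\hbar\kappa\tau^2/2$. This defines $F$ on $\partial\Omega\times\mathbb R_+$ and does not change it on functions supported in $\{\tau\le\hbar^{-1/4}\}$. Put $V=C_1(k-\kappa)/\hbar$ and
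$$[f]^2=\|f\|^2+\|\mathsf Df\|^2+\int V|f|^2,\qquad \|w\|_Y^2=\|w\|^2+\|\partial_\tau w\|^2+\|Yw\|^2 .$$
Since $0\le V\le C/\hbar$,
$$\|(k-\kappa)f\|\le C\hbar^{1/2}[f],\qquad\|Vf\|\le C\hbar^{-1/2}[f].\tag{3.1}$$

### Step 1: expansion of the form

We have exactly $F=F_0+\hbar F_1+\hbar^2F_2$, where
$$\begin{aligned}
F_0(\psi)&=\|\partial_\tau\psi\|^2+\|Y\psi\|^2-\Theta_0\|\psi\|^2,\\
F_1(\psi)&=\int\kappa\hat\tau\bigl(-|\partial_\tau\psi|^2+|Y\psi|^2-\hat\tau\operatorname{Re}(\bar\psi Y\psi)+\Theta_0|\psi|^2\bigr)+C_1k\|\psi\|^2,\\
F_2(\psi)&=\int\Bigl(a^{-1}\kappa^2\bigl|(\hat\tau Y-\hat\tau^2/2)\psi\bigr|^2-C_1k\kappa\hat\tau|\psi|^2\Bigr).
\end{aligned}$$
Write $\psi=f(s)u_0+\hbar w$ with $\Pi w=0$, and put $G=g_1\mathsf Df+kg_2f$.

In every term containing $fu_0$, the decay of $u_0$ absorbs the powers of $\hat\tau$. It also allows us to replace these powers by powers of $\tau$, with relative error $O(\hbar^\infty)$. We use $Y(fu_0)=yfu_0+\hbar u_0\mathsf Df$.

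For the diagonal term in $f$, we have $F_0(fu_0)=\hbar^2\|\mathsf Df\|^2$. Using $\langle Lu_0,u_0\rangle=0$, we also find
$$\begin{aligned}
F_1(fu_0)&=\hbar\int V|f|^2+2\hbar\langle\rho u_0,u_0\rangle\operatorname{Re}\int\kappa\bar f\,\mathsf Df+O(\hbar^2)[f]^2,\\
F_2(fu_0)&=\int(\kappa^2\rho^2-C_1k\kappa\tau)|fu_0|^2+O(\hbar)[f]^2.
\end{aligned}$$

For the cross term, $Pu_0=0$ and $\Pi w=0$ give $F_0(fu_0,w)=\hbar\langle g_1\mathsf Df,w\rangle$. In $F_1(fu_0,w)$, first replace $\kappa$ by $k$ using (3.1), and then integrate $Y$ and $\partial_\tau$ by parts off $w$. This gives
$$F_1(fu_0,w)=k\langle g_2f,w\rangle+O(\hbar^{1/2})[f]\|w\|_Y .$$
Also $F_2(fu_0,w)=O(1)[f]\|w\|_Y$.

Finally, $F(w)=F_0(w)+O(\hbar^{1/2})\|w\|_Y^2$, because $\hbar\hat\tau^2\le\hbar^{1/2}$. Adding these terms and using (3.1) once more,
$$\hbar^{-2}F(\psi)=\langle(\Gamma(\mathsf D)+V)f,f\rangle+2\operatorname{Re}\langle G,w\rangle+F_0(w)+O(\hbar^{1/2})\bigl([f]^2+\|w\|_Y^2\bigr).\tag{3.2}$$

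### Step 2: the fibres of $F_0$

On the Fourier mode $\mathsf D=\eta$, the form $F_0$ equals $q_{\hbar\eta}$. On $u_0^\perp$ the form $q_0$ is coercive, and $|q_p-q_0|\le C|p|q_0$ for $|p|\le1$. Together with the lower bound for $|p|\ge p_0$, this gives
$$q_p(v)\ge c\bigl(\|v\|^2+\|v'\|^2+\|(y+p)v\|^2\bigr)\qquad(p\in\mathbb R,\ v\perp u_0).\tag{3.3}$$
Let $R_p$ be the inverse of the operator defined by $q_p$ in $u_0^\perp$. It is uniformly bounded and norm continuous in $p$, and $\|R_p-R\|\le C|p|$.

We claim that the continuous function $\omega(p)=1-\langle R_pg_1,g_1\rangle$ has a positive infimum. First, $\omega(0)=\omega>0$. Next, for $v\perp u_0$,
$$q_p(u_0+v)=p^2+2p\operatorname{Re}\langle g_1,v\rangle+q_p(v).$$
The minimum over $v$ is $p^2\omega(p)$, so $\omega(p)>0$ for $p\neq0$. Finally, by (3.3),
$$\langle R_pg_1,g_1\rangle=\sup_{v\perp u_0}\frac{|\langle g_1,v\rangle|^2}{q_p(v)}\le C\int\frac{g_1^2\,d\tau}{1+(y+p)^2}\longrightarrow0\qquad(|p|\to\infty).$$
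This proves the claim.

Hence $\gamma_h(\eta):=\Gamma(\eta)-\langle R_{\hbar\eta}G_\eta,G_\eta\rangle$ satisfies
$$c\eta^2-C\le\gamma_h(\eta)\le C(1+\eta^2),\qquad|\gamma_h(\eta)-\gamma_0(\eta)|\le C\hbar|\eta|(1+\eta^2).\tag{3.4}$$
Let $S=\gamma_h(\mathsf D)+V$ and $S'=\gamma_0(\mathsf D)+V=T_h+C_2k^2$. For a large constant $K_0$, the forms of $S+K_0$ and $S'+K_0$ are uniformly equivalent to $[f]^2$. Their first $n$ eigenvalues are $O(1/\hbar)$.

Let $f$ lie in the span of the first $n$ eigenfunctions of either operator. Its image under that operator has norm at most $C\hbar^{-1/2}[f]$. By (3.1) and ellipticity,
$$\|\mathsf D^2f\|\le C\hbar^{-1/2}[f].\tag{3.5}$$
By (3.4), the two forms differ on such $f$ by $O(\hbar^{1/2})[f]^2$. Min–max, applied in both directions, gives
$$\lambda_n(S)=C_2k^2+E_n+O\bigl(\hbar^{1/2}(1+E_n)\bigr).\tag{3.6}$$

### Step 3: upper bound

Put $z=h^{-2}(\mu_n-h\lambda_*)$. Take $f$ in the span of the first $n$ eigenfunctions of $S'$, and take $w=-RG$. By (3.5), $\|Yw-yw\|\le C\hbar^{1/2}[f]$. Thus (3.2) gives
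$$\hbar^{-2}F(\psi)=\langle S'f,f\rangle+O(\hbar^{1/2})[f]^2,\qquad\int a|\psi|^2=(1+O(\hbar^{1/2}))\|f\|^2 .$$
Cutting $\psi$ off to $\{\tau\le\hbar^{-1/4}\}$ changes these quantities by $O(\hbar^\infty)\|f\|^2$. Therefore
$$z\le C_2k^2+E_n+C\hbar^{1/2}(1+E_n)\le C/\hbar.\tag{3.7}$$

### Step 4: lower bound

By (3.7), $\mu_n\le(1-4\alpha^2)h$ for some fixed $\alpha>0$. Let $u$ be an eigenfunction with eigenvalue $\mu\le\mu_n$. For real Lipschitz $g$,
$$Q_h(gu)=\mu\|gu\|^2+h^2\|u\nabla g\|^2 .$$
Take $g=e^{\alpha\operatorname{dist}(x,\partial\Omega)/\hbar}-1$ and use the standard bound $Q_h(v)\ge h\|v\|^2$ on $H_0^1(\Omega)$. This gives $2\|gu\|\le\|(g+1)u\|$, so $\|gu\|\le\|u\|$.

The same identity, with $g$ a cutoff, now shows that cutting $u$ off to $\{t\le\hbar^{3/4}\}$ changes it by $O(h^\infty)$ in the form norm. We obtain an $n$-dimensional space of functions $\psi$ with
$$\hbar^{-2}F(\psi)\le(z+\hbar)\int a|\psi|^2 .$$

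Normalize such a $\psi$ by $\|f\|^2+\hbar^2\|w\|^2=1$, and put
$$Z=\langle(S+K_0)f,f\rangle+F_0(w+R_{\hbar\mathsf D}G).$$
By (3.3), $\|R_{\hbar\mathsf D}G\|_Y\le C[f]$, so $Z$ is uniformly equivalent to $[f]^2+\|w\|_Y^2$. Completing the square in (3.2) yields
$$(1-C\hbar^{1/2})Z\le z+K_0+C\hbar^{1/2}(1+|z|).$$
It follows that $z\ge-C$, that $Z\le C/\hbar$, and that $\|f\|^2=1-O(\hbar)$. In particular $\psi\mapsto f$ is injective, and min–max gives
$$\lambda_n(S)\le z+C\hbar^{1/2}(1+|z|).$$
With (3.6) and (3.7), this proves (1.1).

### Step 5: the limit of $E_n$

On an arc, the constant in $\mathsf D-C_3k$ can be gauged away. Testing with $H_0^1(U)$ therefore gives $E_n\le\omega\lambda_n^{\rm Dir}(U)$.

Conversely, take a sequence $h\to0$ along which $E_n$ has a finite limit. After a periodic change of gauge and passage to a subsequence, the constants in $\mathsf D-C_3k$ converge. We may also assume that the first $n$ eigenfunctions converge weakly in $H^1$ and uniformly.

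Their limits are orthonormal and satisfy $\int(k-\kappa)|f|^2=0$. Being continuous, they vanish outside $U$, so they lie in $H_0^1(U)$. Lower semicontinuity and min–max give $\lim E_n\ge\omega\lambda_n^{\rm Dir}(U)$. ∎

## 4. The formal series at one maximum

From now on assume (F). Place one of the points $s_i$ at $s=0$, and gauge away the constant in $\mathsf D$ near it. Set
$$\varepsilon=h^{1/(4m)},\qquad\delta=\varepsilon^{2J+1}=\hbar/\varepsilon,\qquad s=\varepsilon\sigma,\qquad D=-i\partial_\sigma,$$
$$\varkappa=\varepsilon\kappa(\varepsilon\sigma),\qquad a=1-\delta\varkappa\tau,\qquad W=C_1\varepsilon^{-2J}\bigl(k-\kappa(\varepsilon\sigma)\bigr).$$
Note that $\varepsilon^{-m}=h^{-1/4}$ and $h\delta^2=h^{2-1/(2m)}$.

By (2.3), the operator $\widehat{\mathcal H}=(h\delta^2)^{-1}(\mathcal H_h-h\lambda_*)$ acts locally as $\delta^{-2}a^{-1}\mathcal L$ in $L^2(a\,d\sigma\,d\tau)$, with the Neumann condition at $\tau=0$. Here
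$$\mathcal L=-\partial_\tau a\partial_\tau+\bigl(ay+\delta(D+\varkappa\rho)\bigr)a^{-1}\bigl(ay+\delta(D+\varkappa\rho)\bigr)-\lambda_*a .$$
Multiplying out gives the exact identity $\mathcal L=P+\delta B+\delta^2K$, where
$$B=2yD+\varkappa L,\qquad K=(D+\varkappa\rho)a^{-1}(D+\varkappa\rho)+W-C_1k\varepsilon\varkappa\tau.\tag{4.1}$$
Observe that $B(fu_0)=g_1Df+\varkappa g_2f$ is orthogonal to $u_0$ for each $\sigma$.

Our unknown is a pair $\Psi=(f,X)$ of Schwartz functions $f(\sigma)$ and $X(\sigma,\tau)$ with $\Pi X=0$. Define
$$\begin{aligned}
\mathcal U\Psi&=fu_0-\delta RB(fu_0)+\delta^2RX,\\
\mathcal A\Psi&=X-BRB(fu_0)+\delta BRX+K\,\mathcal U\Psi,\\
\mathcal M\Psi&=a\,\mathcal U\Psi .
\end{aligned}\tag{4.2}$$
Then $\mathcal U\Psi$ satisfies the Neumann condition. Since $PR=\Pi^\perp$, for every number $\nu$ we have
$$(\delta^{-2}\mathcal L-\nu a)\,\mathcal U\Psi=(\mathcal A-\nu\mathcal M)\Psi.\tag{4.3}$$

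Let $\mathcal O$ be the algebra of functions $c(\varepsilon,\varepsilon\sigma,\varepsilon^J\tau)$ with $c$ smooth near $0\in\mathbb R^3$. In the analytic case we require $c$ to be analytic.

**Lemma 5.** *Each of $\mathcal A\Psi$, $\mathcal M\Psi$, $\mathcal U\Psi$, $D\mathcal U\Psi$ and $\partial_\tau\mathcal U\Psi$ is a finite sum of terms*
$$c\cdot(\varepsilon^mD)^i\mathcal Z\Psi,\qquad c\in\mathcal O,\quad0\le i\le2,$$
*where $\mathcal Z\Psi$ is one of*
$$\phi(\tau)D^lf,\qquad u_0\sigma^{2J}f,\qquad X,\qquad\partial_\tau^lRX\qquad(0\le l\le2).$$
*Each $\phi$ is a polynomial times a derivative of order at most two of $u_0$, $Rg_1$ or $Rg_2$.*

*Proof.* The algebra $\mathcal O$ is stable under $D$. It contains $\varkappa$, $a^{\pm1}$, $\varepsilon^Jy$, $\delta\tau$, $\delta\tau^2$, $W/\sigma^{2J}$ and $\delta W$. Also $\delta D=\varepsilon^J(\varepsilon^mD)$. Consequently
$$\delta B\in\mathcal O\cdot\varepsilon^mD+\sum_{l\le2}\mathcal O\,\partial_\tau^l,\qquad\delta^2K\in\sum_{i\le2}\mathcal O\,(\varepsilon^mD)^i .$$
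This handles the terms containing $X$.

For the terms containing $f$, use $RB(fu_0)=(Rg_1)Df+\varkappa(Rg_2)f$. A third derivative of $f$ occurs only in $\delta KRB(fu_0)$, where we write $\delta D^3f=\varepsilon^J(\varepsilon^mD)D^2f$. The function $W$ occurs without a factor $\delta$ only in $Wfu_0$, which has the stated form. ∎

Taylor expansion of the functions $c$ gives formal series $\mathcal A\sim\sum\varepsilon^j\mathcal A_j$ and $\mathcal M\sim\sum\varepsilon^j\mathcal M_j$, whose coefficients preserve the Schwartz class. With $W_0=C_1c_i\sigma^{2J}$,
$$\mathcal A_0\Psi=X-2y(Rg_1)D^2f+u_0(D^2+W_0)f,\qquad\mathcal M_0\Psi=fu_0 .$$
By (2.1), $\Pi\mathcal A_0\Psi=Hf$, where $H=\omega D^2+W_0$.

The eigenvalues of $H$ are simple. Choose one, $\nu_0$, with real normalized eigenfunction $f_0$. Let $\mathsf G$ be the reduced resolvent of $H$ at $\nu_0$; it preserves $\mathcal S(\mathbb R)$.

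We solve $(\mathcal A-\nu\mathcal M)\Psi=0$ in formal series $\nu=\sum\varepsilon^j\nu_j$ and $\Psi=\sum\varepsilon^j\Psi_j$, where $\Psi_j=(f_j,X_j)$ and $f_j\perp f_0$ for $j\ge1$. At order zero, $X_0=\Pi^\perp(2yRg_1)\,D^2f_0$. At order $j\ge1$ the equation is
$$(\mathcal A_0-\nu_0\mathcal M_0)\Psi_j-\nu_jf_0u_0=r_j:=-\sum_{i=1}^j\mathcal A_i\Psi_{j-i}+\sum_{\substack{i+l+q=j\\ l,q<j}}\nu_l\mathcal M_i\Psi_q .\tag{4.4}$$
Applying $\Pi$ and $\Pi^\perp$ gives the unique solution
$$\nu_j=-\langle\Pi r_j,f_0\rangle,\qquad f_j=\mathsf G\Pi r_j,\qquad X_j=\Pi^\perp\bigl(r_j+2y(Rg_1)D^2f_j\bigr).\tag{4.5}$$

The substitution $(\varepsilon,\sigma)\mapsto(-\varepsilon,-\sigma)$ changes the signs of $\delta$ and $B$, and fixes $a$ and $K$. It therefore fixes $\mathcal A$ and $\mathcal M$. Since $f_0$ is even or odd, uniqueness gives
$$\nu_j=0\quad\text{for odd }j.\tag{4.6}$$

## 5. The Gevrey estimate

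In this section $\kappa$ is analytic near $0$. Write $\langle x\rangle=(1+x^2)^{1/2}$. For $\theta>0$ define
$$\|v\|_\theta=\sum_{\alpha\ge0}\frac{\theta^\alpha}{\alpha!}\bigl\|e^{\theta(\langle\sigma\rangle^m+\tau^2)}D^\alpha v\bigr\|_{L^2},$$
omitting $\tau$ for functions of $\sigma$ alone. Put
$$|\Psi|_\theta=\sum_{l\le2}\|D^lf\|_\theta+\|\sigma^{2J}f\|_\theta+\|X\|_\theta .$$

**Lemma 6.** *There are $\theta_0\in(0,1)$ and $C$ such that $|\Psi_0|_{\theta_0}<\infty$ and, for all $0<\theta\le\theta_0$:*

*(a) $\|\mathcal Z\Psi\|_\theta\le C|\Psi|_\theta$ for each map $\mathcal Z$ in Lemma 5;*

*(b) $|\nu_j|+|\Psi_j|_\theta\le C\|r_j\|_\theta$ for all $j\ge1$.*

*Proof.* Let $(\mathsf K,\varphi,d)$ be either $(P,x^2,1)$ on $\mathbb R_+$ or $(H-\nu_0,\langle x\rangle^m,J)$ on $\mathbb R$. Let $v$ be Schwartz, with $v'(0)=0$ in the first case. We first show that, for $\theta$ at most some $\theta_*>0$,
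$$N_\theta(v):=\sum_{l\le2}\bigl\|e^{\theta\varphi}\langle x\rangle^{(2-l)d}v^{(l)}\bigr\|\le C\bigl(\|e^{\theta\varphi}\mathsf Kv\|+\|v\|\bigr).\tag{5.1}$$

For $\theta=0$ this is the usual graph norm estimate, obtained by expanding $\|\mathsf Kv\|^2$ and integrating by parts. Apply that estimate to $e^{\theta\varphi_r}v$, where $\varphi_r=r\varphi/(r+\varphi)$ and $r\ge1$. This multiplication preserves the Neumann condition.

Uniformly in $r$, we have $|\varphi_r'|\le C\langle x\rangle^d$ and $|\varphi_r''|\le C\langle x\rangle^{2d}$. The commutator terms are therefore absorbed on the left when $\theta$ is small. Moreover, for any $\eta>0$,
$$\|e^{\theta\varphi_r}v\|\le\eta\|\langle x\rangle^{2d}e^{\theta\varphi_r}v\|+C_\eta\|v\| .$$
Absorbing the first term and letting $r\to\infty$ proves (5.1).

Apply (5.1) for $P$ first to $u_0$, and then, with $\theta=\theta_*/2$, to $Rg_1$ and $Rg_2$. Every $\phi$ in Lemma 5 then satisfies $e^{\theta_*\tau^2/4}\phi\in L^2$. The same estimate bounds $\partial_\tau^lR$, which commutes with $D$, in the weighted norm. This proves (a) for $\theta_0\le\theta_*/4$.

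Next apply (5.1) for $H-\nu_0$ to $D^\alpha f$, and put $n_\alpha=\theta^\alpha N_\theta(D^\alpha f)/\alpha!$. We have
$$[D^\alpha,H]=\sum_{i=1}^{\min(\alpha,2J)}\binom\alpha i(D^iW_0)D^{\alpha-i},\qquad\|D^\alpha f\|\le N_\theta(D^{\alpha-1}f).$$
Hence, for $\alpha\ge1$,
$$n_\alpha\le C\frac{\theta^\alpha}{\alpha!}\bigl\|e^{\theta\varphi}D^\alpha(H-\nu_0)f\bigr\|+C\theta\sum_{i=1}^{\min(\alpha,2J)}n_{\alpha-i}.$$
Sum over finitely many $\alpha$, absorb the last term by taking $\theta_0$ small, and pass to the limit. Using also $W_0f=Hf-\omega D^2f$, we get
$$\sum_{l\le2}\|D^lf\|_\theta+\|\sigma^{2J}f\|_\theta\le C\bigl(\|(H-\nu_0)f\|_\theta+\|f\|\bigr).$$
For $f=f_0$ this gives $|\Psi_0|_{\theta_0}<\infty$. For $f=f_j$ it gives (b), by (4.5) and the equation $(H-\nu_0)f_j=\Pi r_j+\nu_jf_0$. ∎

**Lemma 7.** *For $j\ge1$ and $0<\theta'<\theta\le\theta_0$,*
$$\|\mathcal A_j\Psi\|_{\theta'}+\|\mathcal M_j\Psi\|_{\theta'}\le C^j\Bigl(\frac j{\theta-\theta'}\Bigr)^{j/m}|\Psi|_\theta .$$

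*Proof.* Put $\Delta=\theta-\theta'$. Then
$$\|\sigma v\|_{\theta'}\le2\Delta^{-1/m}\|v\|_\theta,\qquad\|\tau v\|_{\theta'}\le\Delta^{-1/2}\|v\|_\theta,\qquad\|Dv\|_{\theta'}\le\Delta^{-1}\|v\|_\theta.\tag{5.2}$$
The first two bounds follow from $xe^{-\Delta x^p}\le\Delta^{-1/p}$ and $[D^\alpha,\sigma]=-i\alpha D^{\alpha-1}$. The third follows from $(\alpha+1)\theta'^{\,\alpha}\Delta\le\theta^{\alpha+1}$.

By Lemma 5 and Cauchy's inequalities, $\mathcal A_j$ and $\mathcal M_j$ are sums of $O(j^2)$ operators $\sigma^{i_1}\tau^{i_2}D^i\mathcal Z$, with coefficients bounded by $C^j$ and with
$$i_1+Ji_2+mi\le j .$$
There are at most $j$ factors $\sigma$, $\tau$ or $D$. Apply (5.2) to each of them with loss $\Delta/j$. The total cost is at most $2^j(j/\Delta)^{i_1/m+i_2/2+i}$. Since $J/m\ge1/2$, the exponent is at most $j/m$. Lemma 6(a) completes the proof. ∎

**Proposition 8.** *There is $C_*$ such that $|\nu_j|+|\Psi_j|_{\theta_0/2}\le(C_*j^{1/m})^j$ for all $j\ge1$.*

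*Proof.* Fix $N$ and put $\theta_j=\theta_0(1-\frac j{2N})$ for $0\le j\le N$. Suppose $i\ge1$ and $i+q\le j$. Then $\theta_q-\theta_j\ge i\theta_0/(2N)$. By Lemma 7, $\mathcal A_i$ and $\mathcal M_i$ have norm at most $\Lambda^i$ from $|\cdot|_{\theta_q}$ to $\|\cdot\|_{\theta_j}$, where $\Lambda=CN^{1/m}$.

Let $x_j=\Lambda^{-j}(|\nu_j|+|\Psi_j|_{\theta_j})$. The number $x_0\ge1$ does not depend on $N$. By (4.4) and Lemma 6,
$$x_j\le C\sum_{l,q<j,\ l+q\le j}x_lx_q\qquad(1\le j\le N),$$
with $C$ independent of $N$. By induction, $x_j$ is at most the $j$-th Taylor coefficient of the solution $g(\zeta)$, $g(0)=0$, of
$$g=C\Bigl(g^2+\frac\zeta{1-\zeta}(x_0+g)^2\Bigr).$$
This solution is analytic near $0$ by the implicit function theorem. Thus $x_j\le C'^j$ with $C'$ independent of $N$. Taking $j=N$ proves the claim. ∎

## 6. Proof of Theorem 1

### Quasimodes

Let $\Psi^N=\sum_{j<N}\varepsilon^j\Psi_j$ and $\nu^N=\sum_{j<N}\varepsilon^j\nu_j$. Fix a small $r_0>0$ and a function $\chi_0\in C_c^\infty(-r_0,r_0)$ equal to $1$ near $0$. Put
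$$\chi=\chi_0(\varepsilon\sigma)\chi_0(\varepsilon^J\tau),\qquad\mathcal R_\varepsilon=\{|\varepsilon\sigma|\le r_0,\ 0\le\varepsilon^J\tau\le r_0\},\qquad\psi=\chi\,\mathcal U\Psi^N .$$
The function $\psi$ represents an element of the domain of $\mathcal H_h$. By (4.3),
$$a(\widehat{\mathcal H}-\nu^N)\psi=\chi(\mathcal A-\nu^N\mathcal M)\Psi^N+\delta^{-2}[\mathcal L,\chi]\,\mathcal U\Psi^N.\tag{6.1}$$
The operator $\delta^{-2}[\mathcal L,\chi]$ has order one and coefficients $O(\varepsilon^{-C})$. Since $2J\ge m$, it is supported where $\langle\sigma\rangle^m+\tau^2\ge c\varepsilon^{-m}$.

*Smooth case, $N$ fixed.* On $\mathcal R_\varepsilon$, the Taylor remainders of the coefficients in Lemma 5 are $O(\varepsilon^N(1+|\sigma|+\tau)^N)$. All the $\Psi_j$ are Schwartz. Hence (4.4) and (6.1) give
$$\|(\widehat{\mathcal H}-\nu^N)\psi\|=O(\varepsilon^N),\qquad\psi\to f_0u_0\ \text{ in }L^2.\tag{6.2}$$
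Self-adjointness gives $\operatorname{Im}\nu^N=O(\varepsilon^N)$ for every $N$, so all $\nu_j$ are real.

*Analytic case, $N=2\lfloor c\varepsilon^{-m}\rfloor$.* Take $c$ so small that $C_*N^{1/m}\varepsilon\le1/4$. For each fixed $j_0\ge1$, Proposition 8 gives
$$\sum_{j_0\le j<N}\varepsilon^j\bigl(|\nu_j|+|\Psi_j|_{\theta_0/2}\bigr)\le\varepsilon^{j_0}\sum_{j\ge j_0}(C_*j^{1/m})^{j_0}4^{j_0-j}=O(\varepsilon^{j_0}).\tag{6.3}$$
In particular $\psi\to f_0u_0$ again.

Keeping $N$ and $\mathcal R_\varepsilon$ fixed, replace $\varepsilon$ in $\mathcal A,\mathcal M,\Psi^N,\nu^N$ by a complex parameter $\zeta$ with $|\zeta|\le2\varepsilon$. Proposition 8 bounds $|\nu^N(\zeta)|+|\Psi^N(\zeta)|_{\theta_0/2}$ uniformly. If $r_0$ is small, the coefficients in Lemma 5 are holomorphic in $\zeta$ and uniformly bounded on $\mathcal R_\varepsilon$.

By Lemma 6(a) and (5.2), the map
$$\zeta\mapsto\bigl(\mathcal A(\zeta)-\nu^N(\zeta)\mathcal M(\zeta)\bigr)\Psi^N(\zeta)\in L^2(\mathcal R_\varepsilon)$$
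is therefore holomorphic and uniformly bounded. By (4.4) it vanishes to order $N$ at $0$. The Schwarz lemma bounds its value at $\zeta=\varepsilon$ by $C2^{-N}$.

The same estimates bound $\mathcal U\Psi^N$ and its first derivatives in $L^2(\mathcal R_\varepsilon)$ after multiplication by $e^{\theta_0(\langle\sigma\rangle^m+\tau^2)/4}$. The commutator term in (6.1) is thus exponentially small too. We conclude that
$$\|(\widehat{\mathcal H}-\nu^N)\psi\|=O(e^{-c'\varepsilon^{-m}}).\tag{6.4}$$

### Leading order of the eigenvalues

We claim that $\varepsilon^2E_n\to e_n$. Near a maximum, $\varepsilon^2T_h$ is gauge equivalent to $\omega D^2+W$. Cut-off eigenfunctions of the operators $H$ give $\limsup\varepsilon^2E_n\le e_n$.

For the lower bound, fix $\eta>0$. Choose an $h$-independent quadratic partition of unity on $\partial\Omega$ such that:

- $W\ge(1-\eta)W_0$ on the piece containing each $s_i$;
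- $W\ge\eta^{-1}\sigma^{2J}$ on the piece containing each maximum of lower order, with $\sigma$ centred there;
- $W\ge c_\eta\varepsilon^{-2J}$ on the remaining piece.

The IMS localization error is $O_\eta(\varepsilon^2)$. Min–max, followed by $h\to0$ and $\eta\to0$, proves the claim. By Theorem 3, the eigenvalues $\hat\mu_n$ of $\widehat{\mathcal H}$ satisfy
$$\hat\mu_n\to e_n\quad\text{for every }n.\tag{6.5}$$

### Matching

Choose $n_*\ge n$ with $e_{n_*}<e_{n_*+1}$. Carry out the construction for the $n_*$ model eigenfunctions belonging to $e_1,\dots,e_{n_*}$. We obtain asymptotically orthonormal quasimodes $\psi_1,\dots,\psi_{n_*}$ with real approximate eigenvalues $z_1,\dots,z_{n_*}$. Their residuals are $O(\mathfrak r)$, where $\mathfrak r$ is the bound in (6.2) or (6.4).

Number the formal series in lexicographic order of their coefficients. Then $z_1\le\dots\le z_{n_*}$ for small $h$; in the analytic case this uses (6.3).

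Project the $\psi_l$ onto the span of the first $n_*$ eigenfunctions of $\widehat{\mathcal H}$. By (6.5) and the spectral theorem, this changes them by $O(\mathfrak r)$, and it does not increase their residuals. The projections form a basis whose Gram matrix tends to the identity. In this basis $\widehat{\mathcal H}$ has matrix $\operatorname{diag}(z_l)+O(\mathfrak r)$.

Gershgorin's theorem, including its count of the eigenvalues in each connected union of discs, now gives
$$\hat\mu_l=z_l+O(\mathfrak r)\qquad(1\le l\le n_*).$$
Let $a_{n,j}$ be the coefficient $\nu_{2j}$ of the $n$-th series. Since $\mu_n=h\lambda_*+h^{2-1/(2m)}\hat\mu_n$, both remainder estimates follow from (4.6). Proposition 8 gives
$$|a_{n,j}|\le C_*^{2j}(2j)^{2j/m}\le C^{j+1}(j!)^{2/m}\qquad(j\ge1).\qquad∎$$

## 7. Proof of Theorem 2

Write $W\sim\sum_{j\ge0}\varepsilon^jv_j\sigma^{2J+j}$, so that $v_j=-C_1\kappa^{(2J+j)}(0)/(2J+j)!$. In (4.2), $v_j$ occurs at order $\varepsilon^j$ through the term $Wfu_0$. All its other occurrences come through $\delta W$ or $\varkappa$, and have order at least $\varepsilon^{j+2J+1}$.

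Put $M_i=\int\sigma^if_0^2\,d\sigma$. Then (4.4) and (4.5) give, for $j\ge1$,
$$\nu_j=v_jM_{2J+j}+(\text{a function of }k,v_0,\dots,v_{j-1}).\tag{7.1}$$

**(a)** Let $q=(v_0\sigma^{2J}-\nu_0)/\omega$. From $f_0''=qf_0$ we get $(f_0^2)'''=4q(f_0^2)'+2q'f_0^2$. Multiply by $\sigma^{i+1}$, with $i\ge2$ even, and integrate:
$$4v_0(i+1+J)M_{i+2J}=\omega(i+1)i(i-1)M_{i-2}+4\nu_0(i+1)M_i .$$
All terms are positive, so $M_{(i-2)+2m}\ge ci^2M_{i-2}$. Iterating,
$$M_i\ge c^{\,i}\,i^{i/m}\qquad(i\ge2\text{ even}).\tag{7.2}$$

We prescribe the radius of curvature as a function of the tangent angle:
$$\varrho(\vartheta)=1+(1-\cos\vartheta)^Je^{x\cos\vartheta}+\sum_{j\ge1}\epsilon_jr^j\sin^{2J+2j}\vartheta,\qquad\epsilon_j=\pm1 .$$
By the intermediate value theorem, we can choose $x\in\mathbb R$ so that the second term is orthogonal to $\cos\vartheta$. Since $\varrho$ is even and the sum is $\pi$-periodic, $\int_0^{2\pi}\varrho\,e^{i\vartheta}d\vartheta=0$.

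For small $r>0$ and any choice of signs, $\varrho$ is analytic and $\varrho-1$ is comparable to $(1-\cos\vartheta)^J$. The curve $\vartheta\mapsto\int_0^\vartheta\varrho(\vartheta')e^{i\vartheta'}d\vartheta'$ therefore bounds a strictly convex analytic domain. Its curvature $1/\varrho$ has a unique maximum $k=1$, of order $2J$.

Since $ds=\varrho\,d\vartheta$ and $\varrho(0)=1$, reversing $\epsilon_j$ changes $v_{2j}$ by $\pm2C_1r^j$ and leaves $v_0,\dots,v_{2j-1}$ unchanged. By (7.1), the signs can be chosen successively so that
$$|a_{n,j}|=|\nu_{2j}|\ge C_1r^jM_{2J+2j}\quad\text{for all }j\ge1.$$
Now (7.2) proves (a).

**(b)** For a non-circular ellipse, the main theorem of [BHR2] gives constants $\mathsf A,\mathsf S>0$ and a continuous real function $\beta(h)$, tending to infinity as $h\to0$, such that
$$\mu_2-\mu_1=h^{13/8}e^{-\mathsf Sh^{-1/4}}\bigl(\mathsf A|\cos\beta(h)|+o(1)\bigr).$$
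This is $O(h^\infty)$, so the two series coincide. The lower bound holds along a sequence with $|\cos\beta(h)|=1$. ∎

## 8. Proof of Corollary 4

By Theorem 1, the two domains have the same $k$, the same $J=1$ and the same $v_0$. They also have the same coefficients $\nu_j$ for each of the first two eigenfunctions $f_0$ of $H$.

We refine (7.1). From (4.2), $\mathcal M_1=0$ and $\Pi\mathcal A_1\Psi=H_1f$, where $H_1=v_1\sigma^3+bD$ and $b$ is real and depends only on $k$. Thus $f_1=-\mathsf GH_1f_0$.

For even $j\ge4$, the coefficient $v_{j-1}$ enters $\nu_j$ only through $\mathcal A_{j-1}\Psi_1$ and $\mathcal A_1\Psi_{j-1}$, by (4.4) and (4.6). Its contribution to $f_{j-1}$ is $-v_{j-1}\mathsf G\sigma^{j+1}f_0$. Its total contribution to $\nu_j$ is therefore
$$-2v_{j-1}\operatorname{Re}\langle\mathsf GH_1f_0,\sigma^{j+1}f_0\rangle .$$
Put $I_j=\langle\mathsf G\sigma^3f_0,\sigma^{j+1}f_0\rangle$. Since $Df_0$ is purely imaginary,
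$$\nu_j=v_jM_{j+2}-2v_1v_{j-1}I_j+(\text{a function of }k,v_0,\dots,v_{j-2}).$$
For $j=2$, the term $\langle H_1f_1,f_0\rangle$ gives in the same way
$$\nu_2=v_2M_4-v_1^2I_2+(\text{a function of }k,v_0).$$

Rescale $H$ to $D^2+x^2$. For $f_0$ proportional to $e^{-x^2/2}$ and to $xe^{-x^2/2}$ respectively, direct differentiation gives
$$\mathsf G\bigl(x^3e^{-x^2/2}\bigr)=\Bigl(\frac{x^3}6+\frac x2\Bigr)e^{-x^2/2},\qquad\mathsf G\bigl(x^4e^{-x^2/2}\bigr)=\Bigl(\frac{x^4}6+x^2-1\Bigr)e^{-x^2/2}.$$
Up to a common non-zero scaling factor, the two ratios $I_j/M_{j+2}$ are
$$\frac{j+9}{12}\qquad\text{and}\qquad\frac{j+17}{12}-\frac2{j+3}.$$
They differ for every even $j\ge2$.

Hence the two values of $\nu_2$ determine $v_2$ and $v_1^2$. Reflecting a domain preserves its spectrum and reverses the sign of $v_1$, so we may assume that both domains have the same $v_1\ne0$. Inductively, the two values of $\nu_j$ determine $v_{j-1}$ and $v_j$ for each even $j\geq 4$.

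The curvatures thus have the same Taylor series. By analyticity they agree as functions of arc length, so the boundaries are congruent. ∎
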